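\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathscr D}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\nn}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Stability for square integrable magnetic potentials]
{Stability with partial data for square integrable magnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the magnetic Schr\"odinger operator on a bounded smooth domain in
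dimension $n\geq3$, with Dirichlet data supported near the shadowed face of the
boundary and Neumann data measured near the illuminated face. We prove that the
magnetic field depends continuously on these data, uniformly over all real
magnetic potentials in a ball of $L^2$. No smoothness, smallness or knowledge at
the boundary is assumed. The exponent is sharp: the statement fails in $L^p$ for
every $p<2$, even with full data. We also prove uniqueness and stability for
electric potentials in $L^r$, $r>1$. The moduli of continuity are not explicit.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded connected open subset of $\R^n$, $n\geq3$, whose
boundary is smooth and has outer unit normal $\nu$. For $A\in L^2(\Omega;\R^n)$
and $q\in L^1(\Omega;\R)$ bounded from below, the magnetic Schr\"odinger operator
$-(\nabla+iA)^2+q$ is given by the bilinear form
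\[
a_{A,q}(u,z)=\int_\Omega(\nabla+iA)u\cdot(\nabla-iA)z+q\,uz .
\]
These are the weakest integrability conditions under which each term is finite on
smooth functions. Let $\D=\D_{A,q}$ be the completion of $C_c^\infty(\Omega)$ in
the norm $(\int|(\nabla+iA)u|^2+(1+|q|)|u|^2)^{1/2}$. It contains
$H^1_0\cap L^\infty$ and lies in $W^{1,1}_0$. By the diamagnetic inequality
$|\nabla|u||\leq|(\nabla+iA)u|$, it embeds compactly in $L^2$. We call $(A,q)$
\emph{admissible} if $0$ is not a Dirichlet eigenvalue. In that case each
$f\in C^1(\overline\Omega)$ determines a unique $u_f\in f+\D$ with
$a_{A,q}(u_f,z)=0$ for all $z\in C_c^\infty(\Omega)$, and the
Dirichlet-to-Neumann (DN) map
\[
\langle\Lambda_{A,q}f,g\rangle=a_{A,q}(u_f,g),\qquad f,g\in C^1(\overline\Omega),
\]
involves only the traces of $f$ and $g$.

Fix a point $x_0$ outside the convex hull of $\overline\Omega$, and open sets
$F,B\subset\partial\Omega$ containing the illuminated and the shadowed face:
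\begin{equation}\label{faces}
F\supset\{(x-x_0)\cdot\nu\leq0\},\qquad B\supset\{(x-x_0)\cdot\nu\geq0\}.
\end{equation}
Illumination from infinity is a special case, since neighborhoods of
$\{\xi\cdot\nu\leq0\}$ and $\{\xi\cdot\nu\geq0\}$ satisfy \eqref{faces} for a
distant $x_0$. For strictly convex $\Omega$ the set $F$ may be arbitrarily small.
We compare two DN maps $\Lambda_j=\Lambda_{A_j,q_j}$ by
\[
\delta(\Lambda_1,\Lambda_2)=\sup|\langle(\Lambda_1-\Lambda_2)f,g\rangle|,
\]
where $f,g$ range over the unit ball of $C^1(\overline\Omega)$ and have traces
supported in $B$ and $F$, respectively. For bounded coefficients this distance is
weaker than the usual norm from $H^{1/2}$ to $H^{-1/2}$.

For $A=0$, uniqueness from data of this kind goes back to Bukhgeim and Uhlmann
\cite{BU} and to Kenig, Sj\"ostrand and Uhlmann \cite{KSU}; stability was studied
in \cite{HW,CDR}. With a magnetic potential one can only hope to find the field
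$dA$ and the potential $q$. This was done for $A\in C^2$ by Dos Santos Ferreira,
Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} when $B=\partial\Omega$, and by Chung
\cite{Ch} with the support constraint. The regularity was lowered to H\"older
continuity by Knudsen and Salo \cite{KS} and to $W^{1,n}\cap L^\infty$ by Selim
\cite{Se}. For smooth coefficients, uniqueness from an arbitrary boundary patch
has recently been obtained \cite{OA,CFKU}; see also \cite{FK}. With full data,
Krupchyk and Uhlmann \cite{KU} treated bounded $A$, and Haberman \cite{Ha} treated
small $A\in W^{s,3}$, $s>0$, in dimension three.

The known stability results all assume some smoothness a priori. Tzou \cite{Tz}
gave the first magnetic estimate with partial data. Potenciano-Machado \cite{P},
whose paper is our starting point, included the support constraint and obtained a
$\log\log$ modulus for $dA$, for potentials that are bounded in $W^{2,\infty}$ and
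agree on $\partial\Omega$. Potenciano-Machado, Ruiz and Tzou \cite{PRT} treated
illumination from a point under a $C^{1+\sigma}$ bound. For full data, Caro and
Pohjola \cite{CP} assumed an $L^\infty$ bound together with a Besov bound.

We ask how much must be known about $A$ for the field to be stably determined at
all. The answer is that an $L^2$ bound suffices, and that no weaker Lebesgue bound
does. The exponent $2$ lies below the scale invariant exponent $n$, so the
potentials are not perturbations that a Carleman estimate can absorb. Below, all
coefficients are extended by zero to $\R^n$, and a \emph{modulus} is a
nondecreasing function $\Psi\geq0$ with $\Psi(0)=\Psi(0+)=0$. Let $\mathscr A(M)$
be the class of admissible pairs with $\|A\|_{L^2}+\|q\|_{L^1}\leq M$ and
$q\geq-M$.

\begin{thm}[Stability for the magnetic field]\label{SM}
For every $M>0$ there is a modulus $\Psi$, depending only on $\Omega,F,B,M$, such
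that
\[
\|d(A_1-A_2)\|_{H^{-2}(\R^n)}\leq\Psi\big(\delta(\Lambda_1,\Lambda_2)\big)
\]
for all $(A_1,q_1),(A_2,q_2)\in\mathscr A(M)$. If the $L^2$ bound is replaced by
an $L^p$ bound with $1\leq p<2$, the statement is false, even for
$A_j\in C_c^\infty(\Omega)$, $q_j=0$ and $F=B=\partial\Omega$.
\end{thm}

\begin{thm}[Uniqueness]\label{UQ}
Let $(A_1,q_1)$ and $(A_2,q_2)$ be admissible with
$\delta(\Lambda_1,\Lambda_2)=0$. Then $dA_1=dA_2$. If $\partial\Omega$ is
connected, then $A_1-A_2=\nabla\phi$ with $\phi\in H^1_0(\Omega)$, and if in
addition $q_1-q_2\in L^r(\Omega)$ for some $r>1$, then $q_1=q_2$.
\end{thm}

Oscillations of $A$ can imitate an electric potential (Remark \ref{osc}), so $q$
alone is not stable. The stable quantity is $|A|^2+q$ in the Coulomb gauge. This
gauge can always be reached without changing the DN map.

\begin{thm}[Stability for the electric potential]\label{SE}
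Let $\partial\Omega$ be connected, $p>2$, $r>1$ and $M>0$. There is a modulus
$\Psi$ such that
\[
\|A_1-A_2\|_{H^{-n}(\R^n)}+\big\||A_1|^2+q_1-|A_2|^2-q_2\big\|_{H^{-n}(\R^n)}
\leq\Psi\big(\delta(\Lambda_1,\Lambda_2)\big)
\]
whenever $\operatorname{div}A_j=0$ in $\Omega$, $q_j\geq0$ and
$\|A_j\|_{L^p}+\|q_j\|_{L^r}\leq M$.
\end{thm}

\begin{rem}
Our moduli come from arguments by contradiction. We obtain no rate, and so we do
not answer the question, raised in \cite{P}, whether a single logarithm suffices.
Note also that Theorem \ref{SM} is not a formal consequence of uniqueness. A ball
of $L^2$ is only weakly compact, the DN map is not weakly continuous, and $|A|^2$
may concentrate to an arbitrary finite measure.
\end{rem}

We do not construct individual complex geometrical optics (CGO) solutions. At
frequency $\tau$ we take about $\tau^{n-2}$ approximate solutions, and we correct
those linear combinations that lie in a subspace of small relative codimension.
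The idea of discarding an exceptional subspace of dimension $o(\tau^{n-2})$ was
used by Chen, Jiang, Liu and Tao \cite{CJLT} to determine $W^{1,2}$
conductivities. Four further points are needed here.
\begin{enumerate}
\item The first order term is critical on two-dimensional planes. We control it
by an estimate of Cwikel type \cite{Cw} in spaces adapted to a convexified weight,
which are analogous to those of Haberman and Tataru \cite{HT}.
\item The quadratic term is not small. We put it into a coercive problem.
\item The part of its limit measure that lives on a set of zero capacity is
removed, as in the theory of relaxed Dirichlet problems \cite{DM}.
\item The support constraint is imposed by a reflection, an operator version of
the reflected waves of \cite{KSU,Ch}.
\end{enumerate}

Section 2 contains the proof of Theorem \ref{SM}, and Section 3 the proofs of
Theorems \ref{UQ} and \ref{SE}.

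\section{Stability for the magnetic field}

Most of this section is devoted to the following statement.

\begin{prop}\label{seq}
Let $(A_j^k,q_j^k)\in\mathscr A(M)$, $j=1,2$, be sequences with
$A_j^k\rightharpoonup A_j$ weakly in $L^2$ and
$\delta(\Lambda_1^k,\Lambda_2^k)\to0$. Then $d(A_1-A_2)=0$ in $\R^n$.
\end{prop}

\subsection{Notation}

Condition \eqref{faces} holds for all poles in a small ball $U$ around $x_0$. Fix
such a pole and take it as the origin. After a rotation independent of the pole,
$\overline\Omega\subset\{x_n>0\}$. Write $x=e^t\omega$ and regard $\Omega$ as a
subset of $Y=\R\times S^{n-1}$ with the product metric. Multiplying functions by
$|x|^{(n-2)/2}$ turns $a_{A,q}$ into the corresponding form on $Y$, with the same
one-form $A$ and with potential $e^{2t}q+(n-2)^2/4$, plus a multiple of
$\int_\Omega\partial_t(uz)$. The last term depends only on the traces and cancels
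in $\Lambda_1-\Lambda_2$. Until Section \ref{planes} we work on $Y$ and keep the
letter $q$ for the new potential.

Fix $0<\sigma<1/8$ and put $s=1-\sigma$. Parameters $K\geq1$ and $0<\gamma<1$ are
chosen before $\tau\to\infty$, and all estimates are meant for large $\tau$. A
constant $C$ is independent of $\tau$ and $k$. A constant $C_0$ depends only on
the geometry, $\sigma$ and $M$. Unlabelled norms of functions are $L^2$ norms.

\smallskip
\emph{Counting singular values.} For an operator or bilinear form $T$ on Hilbert
spaces, let $\operatorname{rk}_\eps T$ be the least rank of $T'$ such that
$\|T-T'\|\leq\eps$. Equivalently, it is the least codimension of a subspace on
which $T$ has norm at most $\eps$. For a family $T=(T_\tau)$ put
\[
\nn(\eps,T)=\limsup_{\tau\to\infty}\tau^{2-n}\operatorname{rk}_\eps T_\tau .
\]
We use the following elementary rules without comment. Both
$\nn(\eps_1+\eps_2,T_1+T_2)$ and $\nn(\eps_1\eps_2,T_1T_2)$ are at most
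$\nn(\eps_1,T_1)+\nn(\eps_2,T_2)$. The same bound holds for
$\nn(\eps_1\eps_2,T)$ if $|T(y,z)|\leq\|T_1y\|\|T_2z\|$, and similarly for sums of
such products. Finally $\operatorname{rk}_\eps T\leq\eps^{-2}\|T\|_{HS}^2$, and an
operator with $\sup|Ty|\leq a\|y\|$ has Hilbert--Schmidt norm at most
$a\,\mu(Y)^{1/2}$ as a map into $L^2(\mu)$.

We call $T$ \emph{negligible} if $\nn(\eps,T)=0$ for all $\eps>0$, and
\emph{tight} if $\nn(\eps,T)\to0$ as $\eps\to\infty$. The same words are used for
seminorms dominated by $\|Ty\|$. The product of a negligible and a tight family is
negligible.

\subsection{Estimates for the conjugated Laplacian}

Choose $t_0$ with $\overline\Omega\subset Y_0=(-t_0,t_0)\times S^{n-1}$, and
$\chi\in C_c^\infty(\R)$ equal to $1$ on $[-t_0,t_0]$. Put
\[
|v|_j=\sum_{l\leq j}\tau^{-l}|\nabla^lv|,\qquad
\|v\|_{(j)}=\big\||v|_j\big\|_{L^2(Y_0)}.
\]
Let $\varphi=\tau t+Kt^2/2$ and $L=(-\Delta_{S^{n-1}})^{1/2}$. Then
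\[
P:=-e^{-\varphi}\Delta e^{\varphi}=bc,\qquad
b=L-\varphi'-\partial_t,\qquad c=L+\varphi'+\partial_t,
\]
and the transpose of $P$ is $P^t=c^*b^*$. On each eigenspace of $L$,
\[
m^2:=bb^*=-\partial_t^2+(L-\tau-Kt)^2+K
\]
is a harmonic oscillator with eigenvalues $2K,4K,\dots$, and $b,b^*$ are its
lowering and raising operators. Let $X^\alpha$ be the space with norm
\[
\|y\|_{X^\alpha}=\|m^\alpha(1+m/\tau)^Jy\|_{L^2(Y)},\qquad J=2n+6 .
\]
The right inverse $b^{-1}:=b^*m^{-2}$ maps $X^{-\sigma}$ to $X^s$ with norm at
most $C_0$. To invert $c$ on a bounded range of $t$, set
\[
\mathcal Cy(t)=2\tau\int_{-\infty}^t
e^{-(t-t')L-\varphi(t)+\varphi(t')}\chi(t')y(t')\,dt' .
\]
Then $c\,\mathcal Cy=2\tau\chi y$, so that
\begin{equation}\label{PC}
P\mathcal Cy=2\tau\,by\quad\text{in }Y_0 .
\end{equation}

\begin{lem}\label{basic}
Let $\alpha\in\{\sigma,s\}$, $j\leq n+2$, and let $v$ denote $y$ or
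$\mathcal Cy$. Then
\begin{equation}\label{L2}
\|v\|_{(j)}\leq C_0\|(1+m/\tau)^jy\|.
\end{equation}
If $y=\one_{m\leq\lambda}y$ with $0<\lambda\leq\infty$, then
\begin{equation}\label{sup}
\sup_{Y_0}|v|_j\leq
C_0\tau^{(n-2)/2}\min(\lambda,\tau)^{1-\alpha}\|y\|_{X^\alpha}.
\end{equation}
\end{lem}

\begin{proof}
First let $v=y$, on any bounded range of $t$. The operators $\partial_t$ and
$L-\varphi'$ are linear combinations of $b$ and $b^*$. Hence a product of $j$ of
them is bounded by $C_0m^j$, and it maps the range of $\one_{m\leq\lambda}$ into
that of $\one_{m\leq C_0\lambda}$. Since $|\varphi'|\leq2\tau$, we get \eqref{L2}.

For \eqref{sup} we may assume $\lambda^2\geq2K$. By Mehler's formula, on the
eigenspace $L=\kappa$ the diagonal of the kernel of $e^{-m^2/\lambda^2}$ is at
most $C_0\lambda\exp(-(\kappa-\varphi'(t))^2/C_0\lambda^2)$. The eigenvalues
$\kappa$ are $1$-separated, and an orthonormal basis $(Y_l)$ of the eigenspace
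satisfies $\sum_l|\nabla^jY_l|^2\leq C_0(1+\kappa)^{n-2+2j}$. Summing over
$\kappa$ gives, for finite $\lambda$,
\[
\sup|y|_j^2\leq C_0\tau^{n-2}\lambda^2(1+\lambda/\tau)^{n+2j}\|y\|^2 .
\]
Applying this to the dyadic pieces of $y$ gives \eqref{sup}.

The semigroup $e^{-tL}$ is contractive on $L^2$ and $L^\infty$, and
$\varphi'\geq\tau/2$. Thus $\mathcal C$ is uniformly bounded on both spaces. It
commutes with rotations, and $w=\mathcal Cy$ satisfies
$c\,\partial_tw=2\tau\partial_t(\chi y)-Kw$. So the estimates pass from $y$ to
$\mathcal Cy$.
\end{proof}

The next proof follows the method of Rumin \cite{Ru}, as used by Frank \cite{Fr}.

\begin{lem}\label{cwikel}
Let $\alpha$ and $v$ be as above, and let $0\leq V\in L^{1/\alpha}(Y_0)$. The
operator $T:X^\alpha\to L^2(Y_0)$, $Ty=V^{1/2}(v,\tau^{-1}\nabla v)$, satisfies
\[
\operatorname{rk}_\eps T\leq C_0\,\eps^{-2/\alpha}\tau^{n-2}\int V^{1/\alpha}.
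\]
\end{lem}

\begin{proof}
Write $T_0y=(v,\tau^{-1}\nabla v)$. Let $y_1,\dots,y_N$ be orthonormal in
$X^\alpha$ with $\|Ty_l\|\geq\eps$, and put $\varrho=\sum|T_0y_l|^2$. By
\eqref{sup} and Bessel's inequality,
$\sum|T_0\one_{m\leq\lambda}y_l|^2\leq C_0\tau^{n-2}\lambda^{2-2\alpha}$
pointwise. Together with \eqref{L2} this gives
\begin{align*}
C_0N&\geq\int_0^\infty\sum_l\|T_0\one_{m>\lambda}y_l\|^2\lambda^{2\alpha-1}d\lambda\\
&\geq\int_{Y_0}\int_0^\infty
\big(\varrho^{1/2}-C_0\tau^{(n-2)/2}\lambda^{1-\alpha}\big)_+^2
\lambda^{2\alpha-1}d\lambda .
\end{align*}
Computing the inner integral, we find
$\|\varrho\|_{L^{1/(1-\alpha)}}\leq C_0N^{1-\alpha}\tau^{(n-2)\alpha}$. It remains
to apply H\"older's inequality to $\eps^2N\leq\int V\varrho$.
\end{proof}

Let $d(x)$ be the distance to $\partial\Omega$.

\begin{lem}\label{strip}
Fix $a>0$. For $y\in X^s$ and $z=\one_{m\leq\tau}z$ we have, in $L^2(Y_0)$,
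\[
\big\|e^{-a\tau d}|\mathcal Cy|_2\big\|\leq C\tau^{-1/8}\|y\|_{X^s},\qquad
\big\|e^{-a\tau d}|z|_1\big\|\leq C\tau^{-\sigma}\|z\|_{X^\sigma}.
\]
\end{lem}

\begin{proof}
We claim that for $Q=P$ or $P^t$ and $\tau^{1/2}\leq\lambda\leq\tau$,
\begin{equation}\label{st}
\|e^{-a\tau d}v\|\leq C(\lambda/\tau)^{1/4}
\big(\|v\|_{(2)}+(\tau\lambda)^{-1}\|Qv\|\big).
\end{equation}
The region $d\geq1/\lambda$ is harmless. On the rest use a partition of unity at
scale $1/\lambda$, and freeze the coefficients of $Q$ in boundary normal
coordinates. Both steps change $Qv$ by at most $C\tau\lambda|v|_2$. After a
tangential Fourier transform, the frozen operator has symbol
$(\xi-\xi_1)(\xi-\xi_2)$ in the normal frequency $\xi$, and for all
$\xi_1,\xi_2\in\C$,
\[
\int_\R\frac{d\xi}{(\tau\lambda)^2+|\xi-\xi_1|^2|\xi-\xi_2|^2}
\leq C(\tau\lambda)^{-3/2}.
\]
So the $L^2$ norm on each parallel hypersurface is at most
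$C(\tau\lambda)^{1/4}$ times the bracket in \eqref{st}. Integration against
$e^{-2a\tau d}$ proves the claim.

Apply \eqref{st} to the dyadic pieces $m\sim\lambda_0\leq\tau$ of $y$ and $z$,
with $\lambda=\max(\lambda_0,\tau^{1/2})$. Apply it also to their derivatives along
$\partial_t$ and the rotation fields, each derivative being divided by $\tau$. By
\eqref{PC}, \eqref{L2} and $P^t=c^*b^*$, the bracket is bounded by the $L^2$ norm
of the piece. Each piece therefore gains a factor $(\lambda_0/\tau)^{1/8}$. We sum
using $\sigma<1/8<s$. The part $m>\tau$ of $y$ contributes $O(\tau^{-s})$ by
\eqref{L2}.
\end{proof}

\emph{The support constraint.} Let $\iota$ be the reflection across
$\partial\Omega$ in boundary normal coordinates. On the compact set
$\partial\Omega\setminus B$ we have $\partial_\nu t<0$. Hence there is a cutoff
$\vartheta$, equal to $1$ near this set, such that
$\varphi\circ\iota-\varphi\leq-2a\tau d$ on $\Omega\cap\supp\vartheta$ for some
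$a>0$. On $\overline\Omega$ define
\[
\mathcal Rw=\vartheta e^{\varphi\circ\iota-\varphi}\,w\circ\iota,\qquad
\mathcal R'=P\mathcal R-\mathcal RP .
\]
The metric and its pullback by $\iota$ agree on $\partial\Omega$. So the second
order coefficients of their Laplacians differ by $O(d)$, and
\[
|\mathcal Rw|_j\leq Ce^{-a\tau d}|w|_j\circ\iota,\qquad
|\mathcal R'w|\leq C\tau e^{-a\tau d}|w|_2\circ\iota .
\]
From now on we associate with $y\in X^s$ the functions
\[
w=\mathcal Cy,\qquad v=w-\mathcal Rw .
\]
The trace of $v$ is supported in $B$, and $v$ obeys \eqref{L2} and \eqref{sup} on
$\overline\Omega$. By Lemma \ref{strip},
\begin{equation}\label{Pv}
Pv=Pw-\mathcal RPw-\mathcal R'w,\qquad
\|\mathcal R'w\|\leq C\tau^{7/8}\|y\|_{X^s}.
\end{equation}

\subsection{CGO solutions}\label{cgo}

Put $D_\pm=\nabla\pm\nabla\varphi$ and
\[
\bb_A(f,g)=i\int_\Omega A\cdot(fD_-g-gD_+f).
\]
Let $(A^k,q^k)$, with weak limit $A$, stand for any of the sequences
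$(\pm A_j^k,q_j^k)$. Write
\begin{gather*}
a_\varphi(u,z)=a_{A^k,q^k}(e^\varphi u,e^{-\varphi}z),\\
\en e^2=\|(\nabla+iA^k)e\|^2+\int|q^k||e|^2+\tau^2\|e\|^2 .
\end{gather*}
We shall use the two weights $\varphi_1=\tau t+Kt^2/2$ and
$\varphi_2=-\tau t+Kt^2/2$. The next lemma selects $k$ as a function of $\tau$.

\begin{lem}\label{conc}
There is a finite measure $\mu_0$ on $\overline\Omega$ such that
\begin{equation}\label{diffuse}
\lim_{r\to0}r^{2-n}\mu_0(B_r(x))=0\quad\text{for $\mu_0$-a.e. }x,
\end{equation}
and which has the following property. Put $\eps_\tau=\tau^{-n-3}$ and
\[
[f]=\big\||f|_1\big\|_{L^2(\mu_0)}+\eps_\tau\|f\|_{C^2(\overline\Omega)}.
\]
For each large $\tau$ there are an index $k$ and a smooth function
$0\leq\ell\leq1$, with $\|1-\ell\|\leq\eps_\tau^3$, such that for both weights,
all $f,g\in C^2(\overline\Omega)$ and all $e\in\D_{A^k,q^k}$,
\begin{gather}
\Big|a_\varphi(\ell f,\ell g)-\int_\Omega D_+f\cdot D_-g-\bb_A(f,g)\Big|
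\leq C[f][g],\label{F1}\\
\Big|a_\varphi(\ell f,\bar e)-\int_\Omega\bar e\,Pf\Big|
+\Big|a_\varphi(e,\ell f)-\int_\Omega e\,P^tf\Big|\leq C[f]\,\en e,\label{F2}\\
\big|\langle(\Lambda_1^k-\Lambda_2^k)e^{\varphi_1}\ell f,
e^{\varphi_2}\ell g\rangle\big|\leq[f][g].\label{F3}
\end{gather}
For constant sequences one can take $\ell=1$.
\end{lem}

\begin{proof}
After passing to a subsequence, $\sum_j(|A_j^k|^2+|q_j^k|)$ converges weakly to a
finite measure $\mu$ on $\overline\Omega$. Let $\Sigma$ be the set of points where
$\limsup_{r\to0}r^{2-n}\mu(B_r(x))>0$, and let $\mu_0$ be the restriction of $\mu$
to the complement of $\Sigma$. The set $\Sigma$ has $\sigma$-finite
$(n-2)$-dimensional Hausdorff measure, so it has zero $H^1$ capacity
\cite[\S4.7]{EG}. Take compact sets $\Sigma_l\subset\Sigma$ with
$\mu(\Sigma\setminus\Sigma_l)\to0$, and smooth $0\leq\ell_l\leq1$ that vanish on
$\Sigma_l$ and tend to $1$ in $H^1$. For constant sequences $\mu(\Sigma)=0$, and we
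take $\ell_l=1$.

With $\ell=\ell_l$ and $\Gamma=\nabla\ell+i\ell A^k$, expansion and integration by
parts give
\begin{align*}
a_\varphi(\ell f,\ell g)&=\int\ell^2D_+f\cdot D_-g
+\ell\big(f\Gamma\cdot D_-g+g\bar\Gamma\cdot D_+f\big)
+(|\Gamma|^2+\ell^2q^k)fg,\\
a_\varphi(\ell f,\bar e)&=\int\ell\bar e\,Pf-\bar e\,\Gamma\cdot D_+f
+f\Gamma\cdot(D_--iA^k)\bar e+\ell q^kf\bar e,
\end{align*}
and there is a symmetric formula for $a_\varphi(e,\ell f)$. Fix $\tau$, let
$k\to\infty$, and then let $l\to\infty$. In this limit
$\ell\Gamma\rightharpoonup iA$ in $L^2$, and
\[
\int(|\Gamma|^2+\ell^2|q^k|)|f|_1^2\leq\int|f|_1^2\,d\mu_0+o(1).
\]
By the Arzel\`a--Ascoli theorem, the errors are uniform for $f,g$ in the unit ball
of $C^2$. So \eqref{F1} and \eqref{F2} hold if first $l$ and then $k$ is large.
Since $\delta(\Lambda_1^k,\Lambda_2^k)\to0$, so does \eqref{F3}.
\end{proof}

We now construct solutions for $(A^k,q^k)=(A_1^k,q_1^k)$ and $\varphi=\varphi_1$.
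The same construction applies to $(-A_2^k,q_2^k)$ and $\varphi_2$ after the change
$t\mapsto-t$, which exchanges the roles of $B$ and $F$. When both constructions
occur together we use the indices $1$ and $2$.

\begin{lem}\label{neg}
The seminorm $y\mapsto\tau^{-\sigma}[v]$ is negligible on $X^s$.
\end{lem}

\begin{proof}
By \eqref{sup}, the $C^2$ term is $O(\tau^{-1}\|y\|_{X^s})$. Consider the operator
$y\mapsto\tau^{-\sigma}(v,\tau^{-1}\nabla v)\in L^2(\mu_0)$ and fix $\eps>0$. By
\eqref{diffuse} and Egorov's theorem, $\mu_0=\mu'+\mu''$, where $\mu''$ has mass
at most $\eps$ and $\sup_x\mu'(B_r(x))=o(r^{n-2})$. By \eqref{sup}, the
contributions of $\mu''$ and of $\one_{m\leq\eps\tau}y$ have squared
Hilbert--Schmidt norm at most $C(\eps+\eps^{2\sigma})\tau^{n-2}$. If
$y=\one_{m>\eps\tau}y$, then Sobolev's inequality on balls of radius $1/\tau$ and
\eqref{L2} give
\[
\int|v|_1^2\,d\mu'\leq o(\tau^{2-n})\,\tau^n\int_\Omega|v|_n^2
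=o(\tau^{2\sigma})\|y\|_{X^s}^2 .
\]
Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{proj}
There are $H\geq1$, depending on $\gamma$, and bounded operators $\Pi_1,\Pi_2$ on
$L^2(\Omega)$ with the following properties. The rank of $\Pi_2$ is at most
$\gamma\tau^{n-2}$. The function $\Pi_1e$ is supported in
$\Omega\cap\{d\geq1/H\tau\}$, and $\|\Pi_1e\|_{(J)}\leq C\|e\|$. Finally,
\[
\|e-\Pi_1e-\Pi_2e\|\leq\en e/12\tau,\qquad e\in\D .
\]
\end{lem}

\begin{proof}
Here we may use Euclidean norms, which are equivalent to those of $Y$. Let $E$ be
the spectral projection on $[0,\lambda^2\tau^2]$ of the Dirichlet realization of
$-(\nabla+iA^k)^2$. For a large constant $\lambda$ we have
$\|e-Ee\|\leq\en e/24\tau$. The magnetic heat semigroup is dominated by the free
one \cite{HS}. Hence $\|E\|_{L^2\to L^\infty}\leq C_0\tau^{n/2}$ and
$\|A^kE\|_{HS}^2\leq C_0\tau^n$.

It follows that there is an orthogonal projection $Q$, of corank at most
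$\gamma\tau^{n-2}$, with $\|A^kEQ\|\leq C_0\gamma^{-1/2}\tau$. Then
$EQe\in H^1_0$ and $\|\nabla EQe\|\leq C_0\gamma^{-1/2}\tau\|e\|$. Put
$\Pi_2=E(1-Q)$. Obtain $\Pi_1e$ from $EQe$ by cutting off near $\partial\Omega$ and
mollifying, both at a scale comparable to $1/H\tau$. By Hardy's inequality this
changes $EQe$ by at most $C_0\gamma^{-1/2}H^{-1}\|e\|$. Now take $H$ large.
\end{proof}

Consider the form
\[
\mathfrak c(e,z)=a_\varphi(e,z)+6\tau^2\int_\Omega(\Pi_1e+\Pi_2e)z .
\]
Since $A^k$ is real,
$\operatorname{Re}a_\varphi(e,\bar e)=\int|(\nabla+iA^k)e|^2
+(q^k-|\nabla\varphi|^2)|e|^2$. Also $|\nabla\varphi|\leq2\tau$, and $q^k$ is
uniformly bounded from below. So Lemma \ref{proj} gives
$\operatorname{Re}\mathfrak c(e,\bar e)\geq\frac12\en e^2$. By the Lax--Milgram
theorem, each $y\in X^s$ determines a unique $e=e(y)\in\D$ with
\begin{equation}\label{edef}
\mathfrak c(e,z)=-a_\varphi(\ell v,z)+\int_\Omega(Pv+\mathcal R'w)z,
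\qquad\bar z\in\D .
\end{equation}
By \eqref{F2} and \eqref{Pv}, $\en e\leq C([v]+\tau^{-1/8}\|y\|_{X^s})$. Hence
\begin{equation}\label{eneg}
y\mapsto\tau^{-\sigma}\en{e(y)}\quad\text{is negligible on }X^s .
\end{equation}

Fix a neighborhood $\Omega'\Subset Y_0\cap\{\omega_n>0\}$ of $\overline\Omega$. We
may assume that it contains $\iota(\supp\vartheta)$. We say that $y$ is
\emph{exact} if
\begin{equation}\label{exact}
\Pi_2e(y)=0\qquad\text{and}\qquad by=3\tau\Pi_1e(y)\ \text{ in }\Omega'.
\end{equation}
In that case $Pw=6\tau^2\Pi_1e$ vanishes in $\Omega'\setminus\Omega$, so
$\mathcal RPw=0$. By \eqref{Pv} and \eqref{edef}, \emph{the function
$e^\varphi(\ell v+e)$ then solves the magnetic Schr\"odinger equation with
Dirichlet data $e^\varphi\ell v$, and these data are supported in $B$.}

To solve \eqref{exact} we compare two operators on $X^s$. The first is
\[
\K y=3\tau\,b^{-1}\Pi_1e(y).
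\]
The second is $\K_Ay=b^{-1}h$, where $h=\one_{m\leq\tau}h$ is defined by
\[
\int hz=-(2\tau)^{-1}\bb_A(\mathcal Cy,z)\quad\text{for all }z=\one_{m\leq\tau}z .
\]
We have $\tau^{-1}|\bb_A(w,z)|\leq C_0\int|A||w|_1|z|_1$. Write
$|A|=|A|^s|A|^\sigma$. Then \eqref{L2}, the bound $m\geq K^{1/2}$, and Lemma
\ref{cwikel} with $\alpha=s$ and $\alpha=\sigma$ give, for any $A$,
\begin{equation}\label{KA}
\|\K_A\|\leq C_0K^{-1/2}\|A\|_{L^\infty},\qquad
\nn(\eps,\K_A)\leq C_0\eps^{-2}\|A\|^2 .
\end{equation}

\begin{lem}\label{KK}
For every $\eps>0$ we have $\nn(\eps,\K-\K_A)\leq\gamma$.
\end{lem}

\begin{proof}
It suffices to show that $\K-\K_A$ is negligible on the subspace where
$\Pi_2e(y)=0$. By Lemma \ref{proj},
$\|\tau\one_{m>\tau}\Pi_1e\|_{X^{-\sigma}}\leq C\tau^{-\sigma}\en e$, which is
negligible. So we must show that the form
\begin{equation}\label{form}
\tau^{-1}\Big(6\tau^2\int z\,\Pi_1e+\bb_A(w,z)\Big),\qquad
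y\in X^s,\quad z=\one_{m\leq\tau}z\in X^\sigma,
\end{equation}
is negligible.

Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ where $d\geq1/H\tau$, with
$|\zeta|_2\leq C$. Test \eqref{edef} with $\ell\zeta z$. By \eqref{F1}, \eqref{F2}
and $\|1-\ell\|\leq\eps_\tau^3$,
\begin{multline*}
\Big|6\tau^2\int z\,\Pi_1e+\bb_A(v,\zeta z)\Big|
\leq C\|e\|\big(\|P^t(\zeta z)\|+\|z\|_{X^\sigma}\big)\\
+C\big(\en e+[v]\big)[\zeta z]+C\|\mathcal R'w\|\|z\|.
\end{multline*}
Lemma \ref{strip} gives
\[
\|P^t(\zeta z)\|\leq C\tau\|mz\|+C\tau^2\big\|\one_{d\leq1/\tau}|z|_1\big\|
\leq C\tau^{2-\sigma}\|z\|_{X^\sigma}.
\]
The seminorm $\tau^{\sigma-1}[\zeta z]$ is tight, by \eqref{sup} and the
Hilbert--Schmidt bound. By \eqref{eneg}, Lemma \ref{neg} and \eqref{Pv}, all three
error terms are therefore negligible after division by $\tau$. Finally,
\[
\tau^{-1}|\bb_A(v,\zeta z)-\bb_A(w,z)|\leq
C\int_\Omega|A|e^{-a\tau d}\big(|w|_1+\one_{\supp\vartheta}|w|_1\circ\iota\big)|z|_1 .
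\]
This is negligible by Lemma \ref{cwikel}, because $\|Ae^{-a\tau d}\|\to0$. So
\eqref{form} is negligible.
\end{proof}

Split $A$ into a bounded part and a part that is small in $L^2$. Since the
constants in \eqref{KA} do not depend on $K$, \emph{we can fix $K$, depending on
$\gamma$, $A_1$ and $A_2$, so that $\nn(1/4,\K_A)\leq\gamma$} in both
constructions. Then
\begin{equation}\label{half}
\nn(1/2,\K)\leq2\gamma .
\end{equation}

Next we introduce the approximate solutions of \cite{KSU,DKSU}. For $\theta$ in the
equator $\Theta=S^{n-1}\cap\{\omega_n=0\}$, write points of the upper hemisphere as
\[
\omega=\theta\cos\psi+\eta\sin\psi,\qquad
0<\psi<\pi,\quad\eta\perp\theta,\quad|\eta|=1,\quad\eta_n>0 .
\]
The pairs $(\theta,\eta)$ form a manifold $\mathscr G$, which parametrizes
half-planes. The volume element of $Y$ is $\sin^{n-2}\psi\,dt\,d\psi\,d\eta$. Put
$\rho=t+i\psi$ and $\bar\partial=\partial_t+i\partial_\psi$. For functions and
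one-forms supported in $\overline\Omega$ define
\[
\I f(\theta,\eta)=\iint f\,dt\,d\psi,\qquad \I A=\I(A\cdot\nabla\rho).
\]
The map $\I$ is bounded from $L^p(\Omega)$ to $L^p(\mathscr G)$ for
$1\leq p\leq\infty$.

Given $A_j^\sharp\in C_c^\infty(\Omega)$, use the Cauchy transform in $\rho\in\C$
to solve
\[
\bar\partial\Phi_1=-iA_1^\sharp\cdot\nabla\rho,\qquad
\bar\partial\Phi_2=iA_2^\sharp\cdot\nabla\rho .
\]
Fix $\chi_0,\chi_1\in C_c^\infty(Y_0\cap\{\omega_n>0\})$ with $\chi_1=1$ on
$\Omega'$ and $\chi_0=1$ near $\supp\chi_1$. For $\beta_j\in C^\infty(\mathscr G)$
define $w_{j,\theta}$ by
\[
e^{\varphi_j}w_{j,\theta}=e^{\pm\tau\rho}a_j,\qquad
a_j=\chi_0\,(\sin\psi)^{-(n-2)/2}e^{\Phi_j}\beta_j(\theta,\eta),
\]
with the upper sign for $j=1$. Let $\theta_1,\dots,\theta_N$ be a maximal
$1/\tau$-separated subset of $\Theta$, so that $N\leq C_0\tau^{n-2}$. In each of
the two constructions put
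\[
y_{j,\theta}=(2\tau)^{-1}c\,w_{j,\theta},\qquad
S_j:\C^N\to X^s,\quad S_j\xi=\sum_l\xi_l\,y_{j,\theta_l}.
\]
Then $\mathcal Cy_{j,\theta}=w_{j,\theta}$.

\begin{prop}\label{sol}
Let $R\geq1$. Suppose that $|\beta_j|\leq1$, and that $\beta_j=0$ wherever
$\I(|A_j^\sharp|^2)\geq2R$.
\begin{enumerate}
\item[(i)] We have $\limsup\tau^{2-n}\|S_j\|_{HS}^2\leq C_*$, where $C_*$ depends
on $K$ and $R$ but not on $A_j^\sharp$ or $\beta_j$.
\item[(ii)] For each $\eps_1>0$ there is $\eps_2=\eps_2(\eps_1,\gamma,K,R)>0$ with
the following property. If $\|A_j-A_j^\sharp\|\leq\eps_2$ and $\tau$ is large,
there are a subspace $\mathscr U_j\subset\C^N$ of codimension at most
$C_0\gamma\tau^{n-2}$ and an operator $S_j':\C^N\to X^s$ of norm at most $\eps_1$
such that $(S_j+S_j')\xi$ is exact for all $\xi\in\mathscr U_j$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $j=1$ and drop the index.

(i) For any fixed smooth amplitude $a$ with compact support in $\{\omega_n>0\}$,
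the function $f=e^{i\tau\psi}a$ satisfies
\[
\tau^{-1}(L^2-\tau^2)f=
e^{i\tau\psi}\big(-2i\partial_\psi a-ia\Delta\psi+\tau^{-1}L^2a\big).
\]
Since $|L-\tau|\leq\tau^{-1}|L^2-\tau^2|$, we get $\|m^lf\|=O(1)$ for every $l$, and
\[
\limsup_{\tau\to\infty}\|mf\|\leq
C_K\big(\|a\|+\|\partial_ta\|+\|\partial_\psi a\|\big).
\]
Fix $s<s'<1$, and let $\|a\|_*$ be the norm in $L^2_\eta H^{s'}_{t,\psi}$.
Mollifying $a$ in $(t,\psi)$ at a scale comparable to $1/\lambda$ gives
$\limsup\|\one_{m>\lambda}f\|\leq C_K\lambda^{-s'}\|a\|_*$ for $\lambda\geq1$. We
may sum over dyadic $\lambda$, the tail being controlled by $\|m^lf\|=O(1)$. Thus
$\limsup\|f\|_{X^s}\leq C_K\|a\|_*$.

On a half-plane where $\beta\neq0$ we have
$\|\bar\partial\Phi\|_{L^2(\C)}\leq C_0R^{1/2}$. So $\Phi$ is bounded in
$H^1_{\rm loc}(\C)$ in terms of $R$. By Trudinger's inequality, $e^\Phi$ is bounded
in every $L^p_{\rm loc}$ with $p<\infty$. It is therefore bounded in
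$W^{1,p}_{\rm loc}$ for every $p<2$, and hence in $H^{s'}_{\rm loc}$. Since
$y_\theta=w_\theta+O(\tau^{-1})$ in $X^s$, and all the estimates are uniform in
$\theta$, (i) follows.

(ii) Put $h_\theta=\chi_1by_\theta=(2\tau)^{-1}\chi_1Pw_\theta$ and
$S^\flat\xi=\sum\xi_lb^{-1}h_{\theta_l}$. The transport equation gives
$h_\theta=i(A^\sharp\cdot\nabla\rho)w_\theta+O(\tau^{-1})$. Integration by parts
gives
\[
-(2\tau)^{-1}\bb_{A^\sharp}(w_\theta,z)
=\int\big(i(A^\sharp\cdot\nabla\rho)w_\theta+O(\tau^{-1})\big)z .
\]
Also $\one_{m>\tau}h_\theta=O(\tau^{-\sigma})$ in $X^{-\sigma}$. So the columns of
$\K_{A^\sharp}S-S^\flat$ tend to zero uniformly, and this family is negligible.
Now write
\[
Z:=\K S-S^\flat=(\K-\K_A)S+\K_{A-A^\sharp}S+(\K_{A^\sharp}S-S^\flat).
\]
By (i), \eqref{KA} and Lemma \ref{KK}, we have $\nn(\eps_1/2,Z)\leq3\gamma$ if
$\eps_2$ is small. Using also \eqref{half}, decompose $Z=Z'+Z''$ and
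$\K=\K'+\K''$, where $\|Z'\|\leq\eps_1/2$, $\|\K'\|\leq1/2$, and $Z'',\K''$ have
rank at most $4\gamma\tau^{n-2}$.

Set $S'=(1-\K')^{-1}Z'$ and $y=(S+S')\xi$. Define $\mathscr U$ by the conditions
\[
Z''\xi=0,\qquad \K''S'\xi=0,\qquad \Pi_2e(y)=0 .
\]
On $\mathscr U$ we have $S'\xi=\K y-S^\flat\xi$. Since $bS\xi=bS^\flat\xi$ in
$\Omega'$, this gives \eqref{exact}.
\end{proof}

\subsection{From boundary data to integrals over planes}

The next lemma shows that the loss of a small proportion of the solutions does no
harm.

\begin{lem}\label{matrix}
Let $G(x,\theta,\theta',h)$ be smooth, with $x$-support in a compact subset of
$\Omega$. Put
\[
T_{ll'}=\int e^{i\tau(\psi_{\theta_l}-\psi_{\theta_{l'}})}
G(x,\theta_l,\theta_{l'},\tau^{-1}),\qquad
g=\I\big(G(\cdot,\theta,\theta,0)\sin^{n-2}\psi\big).
\]
If $\nn(\eps,T)\leq\gamma$, then
$|\int_{\mathscr G}g|\leq C_0(\eps+\gamma^{1/2}\|g\|_{L^2(\mathscr G)})$, with
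$C_0$ independent of $G$.
\end{lem}

\begin{proof}
The vector $-\nabla\psi_\theta(\omega)$ is the normalized projection of $\theta$ on
$\omega^\perp$. Since $\omega_n$ has a positive lower bound on $\Omega$, we have
$|\nabla(\psi_\theta-\psi_{\theta'})|\geq|\theta-\theta'|/C_0$ there. All
derivatives of $\psi_\theta-\psi_{\theta'}$ are $O(|\theta-\theta'|)$. So
integration by parts gives
$|T_{ll'}|\leq C(1+\tau|\theta_l-\theta_{l'}|)^{-n}$.

If $\tau|\theta_l-\theta_{l'}|$ stays bounded, Taylor's formula gives
\[
T_{ll'}=\int e^{i\tau\theta_{l'}\cdot\eta}g(\theta_l,\eta)\,d\eta+O(\tau^{-1}).
\]
Parametrize $\eta$ by its projection on $\{\theta_l,e_n\}^\perp$; the Jacobian is
bounded on $\supp g$. The projections of the nearby vectors $\tau\theta_{l'}$ on
this space are $1/2$-separated. Bessel's inequality for separated frequencies and
the decay above yield
$\sum_{l'}|T_{ll'}|^2\leq C_0\|g(\theta_l,\cdot)\|^2+o(1)$, uniformly in $l$. Hence
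\[
\limsup\tau^{2-n}\|T\|_{HS}^2\leq C_0\|g\|_{L^2(\mathscr G)}^2 .
\]

Let $W$ be the diagonal matrix whose entries are $\tau^{n-2}$ times the volumes of
the Voronoi cells of the $\theta_l$. Then $\|W\|\leq C_0$ and
$\tau^{2-n}\operatorname{tr}(WT)\to\int g$. The sum of the singular values of $T$
is at most $\eps N+(\operatorname{rk}_\eps T)^{1/2}\|T\|_{HS}$. This proves the
lemma.
\end{proof}

\begin{prop}\label{IA}
Under the hypotheses of Proposition \ref{seq}, $\I(A_1-A_2)=0$ almost everywhere
on $\mathscr G$.
\end{prop}

\begin{proof}
In this proof $A=A_1-A_2$. Define
\[
\mathfrak T_A(y_1,y_2)=\tau^{-1}\bb_A(w_1,e^{Kt^2}w_2),
\]
where $\bb$ is formed with $\varphi_1$. Lemma \ref{cwikel} gives, for this or any
other $A\in L^2$,
\begin{equation}\label{TA}
\nn(\eps,\mathfrak T_A)\leq C_K\eps^{-2}\|A\|^2 .
\end{equation}

\emph{Step 1: $\mathfrak T_A$ is negligible on pairs of exact elements.} Let
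$y_1,y_2$ be exact and $f_j=e^{\varphi_j}\ell v_j$. Write $a^{(j)}$ for the form of
$(A_j^k,q_j^k)$. The definition of the DN maps gives
\begin{multline*}
\langle(\Lambda_1^k-\Lambda_2^k)f_1,f_2\rangle
=(a^{(1)}-a^{(2)})(f_1,f_2)\\
+a^{(1)}(e^{\varphi_1}e_1,f_2)-a^{(2)}(f_1,e^{\varphi_2}e_2).
\end{multline*}
Recall that $\varphi_1+\varphi_2=Kt^2$. By \eqref{PC} and \eqref{Pv},
$\|P_jv_j\|\leq C\tau^{1+\sigma}\|y_j\|_{X^s}$. So \eqref{F1}--\eqref{F3} imply
\[
|\bb_A(v_1,e^{Kt^2}v_2)|\leq
C\prod_{j=1,2}\big([v_j]+\en{e_j}+\tau^\sigma\|y_j\|_{X^s}\big).
\]
Each factor is $\tau^\sigma$ times a tight seminorm, and $2\sigma<1$. Thus
$\tau^{-1}\bb_A(v_1,e^{Kt^2}v_2)$ is negligible. Replacing $v_j$ by $w_j$ changes
it by a negligible form, as at the end of the proof of Lemma \ref{KK}.

\emph{Step 2: choice of the solutions.} Fix $\beta\in C_c^\infty(\mathscr G)$ with
$|\beta|\leq1$. We choose successively $R$, $\gamma$, $K$, $\eps_1$,
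$\eps_2\leq\gamma$, and $A_j^\sharp$ with $\|A_j-A_j^\sharp\|\leq\eps_2$. Let
$0\leq\chi_2\leq1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
Put
\begin{equation}\label{beta}
\mathsf E=\I(|A_1^\sharp|^2+|A_2^\sharp|^2),\qquad
\beta_2=\chi_2(\mathsf E/R),\qquad\beta_1=\beta\beta_2 .
\end{equation}
Let $A^\sharp=A_1^\sharp-A_2^\sharp$ and
$T(\xi,\xi')=\mathfrak T_{A^\sharp}(S_1\xi,S_2\xi')$. With $y_1=(S_1+S_1')\xi$ and
$y_2=(S_2+S_2')\xi'$,
\begin{multline}\label{split}
T(\xi,\xi')=\mathfrak T_A(y_1,y_2)-\mathfrak T_A(S_1'\xi,y_2)\\
-\mathfrak T_A(S_1\xi,S_2'\xi')-\mathfrak T_{A-A^\sharp}(S_1\xi,S_2\xi').
\end{multline}
The first term is negligible on $\mathscr U_1\times\mathscr U_2$ by Step 1. For the
others use \eqref{TA} and Proposition \ref{sol}(i). Up to terms of rank
$\gamma\tau^{n-2}$, the norms of $S_j$ and $\mathfrak T_A$ are at most $C'$, and
that of $\mathfrak T_{A-A^\sharp}$ is at most $C'\eps_2$, where $C'$ is independent
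of $\eps_1$ and $\eps_2$. For small $\eps_1$ and $\eps_2$ we obtain
$\nn(\gamma,T)\leq C_0\gamma$.

\emph{Step 3: the symbol.} The matrix of $T$ has the form in Lemma \ref{matrix},
with
\[
g=-2i\beta\beta_2^2\iint(A^\sharp\cdot\nabla\rho)e^{\Phi}\,dt\,d\psi,
\qquad\Phi=\Phi_1+\Phi_2 .
\]
The exponential can be removed in the usual way (compare \cite{Sun,KU}). Indeed,
$A^\sharp\cdot\nabla\rho=i\bar\partial\Phi$ and $e^\Phi-1-\Phi=O(|\rho|^{-2})$ at
infinity, so $\iint\bar\partial(e^\Phi-1-\Phi)=0$. Thus
$g=-2i\beta\beta_2^2\,\I A^\sharp$, and $\|g\|\leq C_0$. The set $\{\mathsf E>R\}$
has measure at most $C_0/R$. So Lemma \ref{matrix} gives
\[
\Big|\int_{\mathscr G}\beta\,\I A\Big|\leq C_0\big(\gamma^{1/2}+R^{-1/2}\big).
\]
Since $R$, $\gamma$ and $\beta$ are arbitrary, the proposition follows.
\end{proof}

\subsection{The two-plane transform}\label{planes}

We return to Euclidean notation. The following support theorem is of a known type
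(compare \cite{DKSU}), and we include a short proof.

\begin{lem}\label{radon}
Let $A$ be a smooth compactly supported vector field on $\R^n$, and let $U$ be a
ball outside the convex hull of its support. Suppose that $\int_\pi A\cdot e=0$ for
every two-plane $\pi$ meeting $U$ and every vector $e$ parallel to $\pi$. Then
$dA=0$. Likewise, a smooth compactly supported function vanishes if its integrals
over all such planes vanish.
\end{lem}

\begin{proof}
For a linear two-plane $\pi$ let $p_\pi$ be the orthogonal projection onto it, and
let $Q$ be any polynomial in the entries of $p_\pi$. Integration over the
Grassmannian gives
\[
\int Q(p_\pi)\int_\pi p_\pi A(x+x')\,dx'\,d\pi
=\int_{\R^n}|x'|^{2-n}\,\widetilde Q(x'/|x'|)A(x+x')\,dx',
\]
where $\widetilde Q$ is a matrix of polynomials. The right side is real analytic
in $x$ outside the convex hull of $\supp A$, and it vanishes on $U$. So it vanishes
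everywhere outside that hull. Since $Q$ is arbitrary and every plane leaves the
hull, the hypothesis holds for all two-planes. Given $e\perp\xi$, foliate $\R^n$ by
two-planes that are parallel to $e$ and orthogonal to $\xi$. This gives
$e\cdot\widehat A(\xi)=0$, that is, $dA=0$. The proof for functions is the same.
\end{proof}

\begin{proof}[Proof of Proposition \ref{seq}]
Let $A=A_1-A_2$. Proposition \ref{IA} holds for every pole $x\in U$. For fixed
$\beta$, the number $\int\beta\,\I A$ is, as a function of the pole, a convolution
of $A$ with a fixed kernel. So after shrinking $U$ we may replace $A$ by a
mollification. Then $\I A(\theta,\eta)=0$ for all $(\theta,\eta)$ and all poles in
$U$.

A two-plane $\pi$ through $x\in U$ that meets $\supp A$ has the form
$x+\operatorname{span}(\theta,\eta)$. Let $\zeta$ be the complex coordinate on
$\pi$ given by the basis $(\theta,\eta)$, so that $\zeta-\zeta(x)=e^\rho$. In this
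coordinate the identity $\I A=0$ reads
\[
\int_\pi\frac{A\cdot(\theta+i\eta)}{\zeta-\zeta(x)}=0,\qquad x\in\pi\cap U .
\]
The left side is holomorphic in $\zeta(x)$ on a half-plane. Letting
$\zeta(x)\to\infty$ gives $\int_\pi A\cdot(\theta+i\eta)=0$. Since $A$ is real,
Lemma \ref{radon} applies.
\end{proof}

\subsection{Proof of Theorem \ref{SM}}

Suppose that there is no modulus. Then there are sequences in $\mathscr A(M)$ with
$\delta(\Lambda_1^k,\Lambda_2^k)\to0$ and
$\|d(A_1^k-A_2^k)\|_{H^{-2}}\geq\eps>0$. Along a subsequence, $A_j^k$ converges
weakly in $L^2(\Omega)$, and hence strongly in $H^{-1}(\R^n)$. This contradicts
Proposition \ref{seq}.

For the second assertion we use an Aharonov--Bohm vortex with flux $2\pi$. After a
translation, $\Omega$ contains a disc $\{|x'|\leq a,\ x_n=0\}$. Let $\Sigma$ be its
rim, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near the disc. Put
\[
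G=\exp\big(i\chi\operatorname{Arg}(|x'|^2-a^2+ix_n)\big),\qquad
A=-i\bar G\nabla G .
\]
Both are smooth off $\Sigma$, and $|A|\leq C/\operatorname{dist}(\cdot,\Sigma)$. So
$A\in L^p$ for $p<2$. Also $dA\neq0$, because $A$ has circulation $2\pi$ around
$\Sigma$. Let $A_\eps\in C_c^\infty(\Omega)$ be obtained by cutting $A$ off within
distance $\eps$ of $\Sigma$. These potentials converge to $A$ in $L^p$, so
$\|dA_\eps\|_{H^{-2}}$ is bounded from below.

The number $\langle\Lambda_{A_\eps,0}f,\bar f\rangle$ is the least magnetic energy
of an extension of $f$. Where $A_\eps=A$ we have
$|(\nabla+iA_\eps)u|=|\nabla(Gu)|$. Let $u_0$ be the harmonic extension of $f$, and
note that $\Sigma$ has zero capacity. The competitors $\bar G\ell u_0$, with $\ell$
vanishing near $\Sigma$ and $1-\ell$ small in $H^1_0$, show that the upper limit of
the energies is at most $\|\nabla u_0\|^2$. Conversely, the minimizers $u_\eps$ are
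uniformly bounded. Any local weak limit of $Gu_\eps$ off $\Sigma$ is therefore an
$H^1$ extension of $f$, so the lower limit is at least $\|\nabla u_0\|^2$.

Thus $\Lambda_{A_\eps,0}\to\Lambda_{0,0}$ as forms, pointwise. These forms are
uniformly bounded on $H^{1/2}(\partial\Omega)$, since the $A_\eps$ vanish in a fixed
collar. The traces of the unit ball of $C^1$ are precompact in $H^{1/2}$. So
$\delta(\Lambda_{A_\eps,0},\Lambda_{0,0})\to0$ with $F=B=\partial\Omega$. \qed

\section{Uniqueness and stability for the electric potential}

We need the following form of Kato's inequality.

\begin{lem}\label{kato}
Let $q\geq-M$, and let $u\in f+\D$ be a solution with $f\in C^1(\overline\Omega)$.
Then $|u|\in H^1$ has trace $|f|$, and $-\Delta|u|\leq M|u|$. Consequently
$u\in H^1\cap L^\infty$, and for small $r$,
\begin{equation}\label{local}
\sup_{\Omega\cap B_r}|u|\leq
Cr^{-n/2}\|u\|_{L^2(\Omega\cap B_{2r})}+C\sup_{\partial\Omega\cap B_{2r}}|f|,
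\end{equation}
with $C$ independent of $A$. If $q\geq0$, then $|u|\leq\sup|f|$.
\end{lem}

\begin{proof}
Put $u_\eps=(|u|^2+\eps^2)^{1/2}$, so that $|\nabla u_\eps|\leq|(\nabla+iA)u|$. Let
$0\leq\zeta\in C_c^\infty(\Omega)$. Approximating $u$ by $C^1$ functions shows that
$\zeta u/u_\eps\in\D$. Test the equation with its conjugate and take real parts:
\[
\int\nabla u_\eps\cdot\nabla\zeta
+\frac{\zeta}{u_\eps}\big(|(\nabla+iA)u|^2-|\nabla u_\eps|^2+q|u|^2\big)=0 .
\]
Letting $\eps\to0$ gives the differential inequality. The bounds are the standard
estimates for subsolutions \cite[Theorems 8.1, 8.17 and 8.25]{GT}. Finally,
$\nabla u=(\nabla+iA)u-iAu\in L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{UQ}}

Proposition \ref{seq}, applied to constant sequences, gives $d(A_1-A_2)=0$ in
$\R^n$. Hence $A_1-A_2=\nabla\phi$ with $\phi\in H^1_{\rm loc}(\R^n)$. If
$\partial\Omega$ is connected, so is $\R^n\setminus\overline\Omega$, and we can
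take $\phi\in H^1_0(\Omega)$. For $f\in C^1(\overline\Omega)$ the functions
$(e^{\pm i\phi}-1)f$ belong to $H^1_0\cap L^\infty$. So $u\mapsto e^{i\phi}u$ maps
$f+\D_{A_1,q}$ onto $f+\D_{A_2,q}$, and it preserves solutions and the DN map. We
may therefore assume that $A_1=A_2$.

We return to the cylinder, with $\ell=1$ and $\sigma<\min(1/8,(r-1)/2)$. Then
$q=q_1-q_2\in L^r\subset L^{1/s}$. By Lemma \ref{cwikel}, the form
\[
\mathfrak Q_q(y_1,y_2)=\int_\Omega q\,e^{Kt^2}w_1w_2
\]
satisfies
\begin{equation}\label{Qq}
\nn(\eps,\mathfrak Q_q)\leq C_K\eps^{-1/s}\int|q|^{1/s}.
\end{equation}
We claim that it is negligible on pairs of exact elements.

By Lemma \ref{kato} the solutions lie in $H^1\cap L^\infty$. So each may be used as
an extension of its trace in the form of the other operator, and we obtain
\begin{equation}\label{ales}
\int_\Omega q\,e^{Kt^2}(v_1+e_1)(v_2+e_2)=0 .
\end{equation}
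By Lemma \ref{cwikel}, the map $y\mapsto|q|^{1/2}w$ is tight and the map
$y\mapsto|q|^{1/2}\mathcal Rw$ is negligible. It remains to show that
$y\mapsto|q|^{1/2}e(y)$ is negligible on exact elements. By \eqref{eneg} we may
restrict to a subspace of codimension $o(\tau^{n-2})$ on which
$\|e\|\leq\tau^{-s}\|y\|_{X^s}$. The set $\{|q|\leq\tau\}$ then contributes an
operator of norm at most $\tau^{1/2-s}$. The weight $e^\varphi$ varies by a bounded
factor on balls of radius $2/\tau$. So \eqref{local} on such balls and \eqref{sup}
give
\[
\sup|e|\leq C\tau^{n/2}\|e\|+C\sup|v|\leq C\tau^{n/2-s}\|y\|_{X^s}.
\]
Hence the contribution of $\{|q|>\tau\}$ has squared Hilbert--Schmidt norm at most
\[
C\tau^{n-2s}\int_{|q|>\tau}|q|\leq C\tau^{n-2}\tau^{2\sigma+1-r}=o(\tau^{n-2}).
\]
Together with \eqref{ales}, this proves the claim.

Now repeat Step 2 of the proof of Proposition \ref{IA}. Take
$A_1^\sharp=A_2^\sharp$, so that $\Phi_1+\Phi_2=0$, and take
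$q^\sharp\in C_c^\infty(\Omega)$ with $\|q-q^\sharp\|_{L^r}\leq\eps_2$. In
\eqref{beta} add $|\I q^\sharp|^2$ to $\mathsf E$. Let
$T=\mathfrak Q_{q^\sharp}(S_1\cdot,S_2\cdot)$. The decomposition \eqref{split},
with \eqref{Qq} in place of \eqref{TA}, gives $\nn(\gamma,T)\leq C_0\gamma$. The
symbol of $T$ is $g=\beta\beta_2^2\,\I q^\sharp$, and $|g|\leq(2R)^{1/2}$. The
measure of $\{\mathsf E>R\}$ is $O(R^{-1/2})$, uniformly in the approximations. By
Lemma \ref{matrix} and H\"older's inequality,
\[
\Big|\int_{\mathscr G}\beta\,\I q\Big|\leq
C_0(\gamma R)^{1/2}+C_qR^{-(r-1)/2r},
\]
where $C_q$ does not depend on $\gamma$ or $R$. Let $\gamma\to0$ and then
$R\to\infty$. We get $\I q=0$ for every pole in $U$.

The difference of the potentials on the cylinder is $e^{2t}$ times the Euclidean
one, and $e^{2t}dt\,d\psi$ is the area element of the plane. So after
mollification the Euclidean difference has vanishing integral over every two-plane
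meeting a smaller ball. Lemma \ref{radon} gives $q_1=q_2$. \qed

\subsection{Proof of Theorem \ref{SE}}

Pairs with $q\geq0$ are always admissible. Let $(A^k,q^k)$ be any sequence in the
class of the theorem, and put $r_0=\min(r,p/2)>1$. Along a subsequence,
$A^k\rightharpoonup A$ in $L^p$ and $Q^k=|A^k|^2+q^k\rightharpoonup Q$ in
$L^{r_0}$. Then $\operatorname{div}A=0$, and $q=Q-|A|^2$ is a nonnegative element
of $L^{r_0}$. We claim that
\begin{equation}\label{cont}
\langle\Lambda_{A^k,q^k}f,g\rangle\to\langle\Lambda_{A,q}f,g\rangle,
\qquad f,g\in C^1(\overline\Omega).
\end{equation}

The solutions $u_k$ with data $f$ minimize the energy, and $|u_k|\leq\sup|f|$ by
Lemma \ref{kato}. So they are bounded in $H^1\cap L^\infty$. Along a further
subsequence they converge to some $u\in f+H^1_0\cap L^\infty$, weakly in $H^1$ and
strongly in every $L^a$ with $a<\infty$. Since $\operatorname{div}A^k=0$,
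\[
a_{A^k,q^k}(u_k,g)=\int_\Omega\nabla u_k\cdot\nabla g+2iu_kA^k\cdot\nabla g
-iA^k\cdot\nabla(fg)+Q^ku_kg .
\]
Every term converges, and the limit is $a_{A,q}(u,g)$. Thus $u$ is the solution
for $(A,q)$, and \eqref{cont} follows.

Suppose that the theorem fails. Then there are two sequences with
$\delta(\Lambda_1^k,\Lambda_2^k)\to0$ for which the left side of the estimate stays
away from zero. By \eqref{cont}, their limits have the same partial data. By
Theorem \ref{UQ}, $q_1=q_2$ and $A_1-A_2=\nabla\phi$ with $\phi\in H^1_0$. The
function $\phi$ is harmonic, so it vanishes. Thus the weak limits of $A_j^k$ and of
$Q_j^k$ do not depend on $j$. This is a contradiction, since $L^{r_0}(\Omega)$
embeds compactly in $H^{-n}(\R^n)$. \qed

\begin{rem}\label{osc}
Take $A^k=\sqrt2\cos(kx_1)e_2$ and $q^k=0$. By \eqref{cont}, the DN maps converge
to $\Lambda_{0,1}$. They are uniformly bounded on $H^{1/2}$, so they converge in
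the distance $\delta$ as well. Hence $|A|^2+q$ cannot be replaced by $q$ in Theorem
\ref{SE}, even under $L^\infty$ bounds.
\end{rem}

\end{document}
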